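\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sD}{\mathsf D}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\pd}{proj\,dim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
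\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{chunk}[Theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

\begin{document}

\title[Proxy small modules and complete intersections]
{Proxy small modules \\ detect complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finitely generated module over a local ring $R$ is proxy small if a perfect complex with the same support can be assembled from it by taking shifts, cones, and direct summands. All modules over a complete intersection are known to have this property. We prove that every other local ring has a module of finite length that is not proxy small. This answers a question of Briggs, Grifo, and Pollitz, and one of Gheibi, Jorgensen, and Takahashi on quasi-projective dimension. The result extends to surjective homomorphisms of finite projective dimension. The test modules are cut out by the defining ideal of $R$ on arcs in general position. When the residue field is algebraically closed, any $\codim R$ independent arcs suffice, and fewer may not. If, in addition, $R$ is homogeneous, then the test modules can be taken to be artinian hypersurface quotients of $R$; an example shows that this is impossible in general.
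\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$, and $M$ a finitely generated $R$-module. By repeatedly taking shifts, mapping cones, and direct summands one obtains from $M$ a subcategory $\thick_R(M)$ of the derived category of $R$. We study what can be learned about $R$ from the presence in these subcategories of \emph{perfect} complexes; that is, of bounded complexes of finitely generated free modules.

The model is the theorem of Auslander, Buchsbaum, and Serre: $R$ is regular precisely when every $M$ is itself perfect, and it is enough to check $M=k$. Dwyer, Greenlees, and Iyengar \cite{DGI} introduced weaker conditions that suit \emph{complete intersection}, or \emph{c.i.}, rings. They call $M\ne0$ \emph{virtually small} if $\thick_R(M)$ contains a nonzero perfect complex, and \emph{proxy small} if it contains one with the same support as $M$. The same definitions apply to complexes with finitely generated homology.

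Over a c.i.\ ring all such complexes are proxy small; see \cite{DGI,Po,Le}. Pollitz \cite{Po} proved that over any other local ring some complex is not even virtually small. His argument does not produce a module, and the residue field is of no help, as it is always proxy small. Briggs, Grifo, and Pollitz \cite{BGP1} asked whether $R$ must be c.i.\ when all its finitely generated \emph{modules} are proxy small.

A parallel question was raised by Gheibi, Jorgensen, and Takahashi \cite{GJT}. A module $M\ne0$ has \emph{finite quasi-projective dimension} if there is a nonzero perfect complex whose homology modules are direct sums of copies of $M$. They asked whether $R$ must be c.i.\ when all finitely generated modules have that property.

Our main result answers both questions.

\begin{Theorem}[Theorem \ref{thm:absolute}]
\label{thm:absolute-I}
For a local ring $R$ the following are equivalent.
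\begin{enumerate}[\quad\rm(i)]
\item $R$ is c.i.
\item Every finitely generated $R$-module has finite quasi-projective dimension.
\item Every finitely generated $R$-module is proxy small.
\item Every $R$-module of finite length is virtually small.
\end{enumerate}
\end{Theorem}

The new implication is (iv)$\implies$(i). The closest earlier work is \cite{BGP1}, where modules that are not proxy small are constructed under additional hypotheses on $R$. These cover Stanley--Reisner rings and equipresented rings, whose minimal relations all have the same order. The implication (i)$\implies$(ii) was proved in \cite{GJT} for quotients of regular rings, and in general by Dey, Ferraro, and Gheibi \cite{DFG}.

We deduce Theorem \ref{thm:absolute-I} from a statement about homomorphisms. With complexes in place of modules, it is a theorem of Briggs, Iyengar, Letz, and Pollitz \cite{BILP}.

\begin{Theorem}[Part of Theorem \ref{thm:relative}]
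\label{thm:relative-I}
Let $Q$ be a local ring and $R=Q/I$ a nonzero quotient with $\pd_QR$ finite. The ideal $I$ is generated by a regular sequence if and only if every $R$-module of finite length that is proxy small over $Q$ is proxy small over $R$.
\end{Theorem}

The test modules have a simple form. An \emph{arc} is a local homomorphism $\alpha\colon Q\to V$ to a discrete valuation ring, with $IV\ne0$ and a finite extension of residue fields. It defines an $R$-module of finite length,
\[
S_\alpha:=V/IV\,.
\]
It also determines a point, its \emph{center}, on the projective scheme $X$ of the fiber cone $\bigoplus_{m}I^m/\fq I^m$, where $\fq$ is the maximal ideal of $Q$.

\begin{Theorem}[Abstracted from Theorem \ref{thm:generic}]
\label{thm:generic-I}
If $\pd_QR$ is finite and $I$ is not generated by a regular sequence, then there is a non-empty open subset of $X$ such that no arc with center in it has $S_\alpha$ virtually small over $R$.
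\end{Theorem}

Part of the proof resembles the method that Avramov, Seceleanu, and Yang \cite{ASY} developed to compare the even and odd Betti polynomials of modules over c.i.\ rings. They factor a presentation of $R$ through a complete intersection whose equations have initial forms in general position \cite[3.7, 3.8]{ASY}. They then use cohomology operators to vary the equations until a homological condition holds as well \cite[4.2]{ASY}. Our argument has two analogous steps, with initial forms in the fiber cone of $I$ in place of the associated graded ring of $Q$. The fiber cone makes no distinction between relations of different orders, and every one of its closed points is the center of an arc. The outcome is a hypersurface section $Q/(f)$ that separates $S_\alpha$ from $R$. Using such a section as an obstruction to virtual smallness is an idea from \cite{Po,BGP1}.

In the last two sections we ask how many modules have to be tested, and how simple they can be made. The first question has a sharp answer.

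\begin{Theorem}[Contained in Theorems \ref{thm:finite} and \ref{thm:optimal}]
\label{thm:finite-I}
Assume that $k$ is algebraically closed and $\pd_QR$ is finite, and put $c:=\grade I$. If $c$ arcs have linearly independent centers and their modules are virtually small over $R$, then $I$ is generated by a regular sequence. For every $c\ge1$ this fails with $c-1$ arcs.
\end{Theorem}

For equipresented rings with infinite residue field, the test modules in \cite{BGP1} are \emph{artinian hypersurface quotients} of $R$; that is, artinian quotient rings with principal maximal ideal. Such quotients suffice for another large class of rings, but not for all.

\begin{Theorem}[Contained in Theorems \ref{thm:cyclic} and \ref{thm:example}]
\label{thm:cyclic-I}
If $R$ is homogeneous, $k$ is algebraically closed, and all artinian hypersurface quotients of $R$ are proxy small, then $R$ is c.i. Without homogeneity this fails for an artinian ring of codimension three.
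\end{Theorem}

Two problems are left open by our arguments.

\begin{Question}
Let $R=Q/I$ with $Q$ regular and $I\subseteq\fq^2$.

If every cyclic $R$-module is proxy small, must $R$ be c.i.?

If $0\ne f\in I$ and some nonzero finitely generated $R$-module has finite projective dimension over $Q/(f)$, must there be an arc with $fV=IV$?
\end{Question}

\section{Virtual smallness and proxy smallness}

In this section we fix terminology and establish one criterion for proxy smallness and one obstruction to it. Rings called \emph{local} are commutative and noetherian; the notation $(Q,\fq,k)$ names the maximal ideal and the residue field. A module is \emph{finite} if it is finitely generated.

\begin{chunk}
\label{ch:ci}
Let $I$ be a proper ideal of a local ring $(Q,\fq,k)$. Its \emph{grade} is the common length of the maximal $Q$-regular sequences in $I$. The ideal is generated by a regular sequence, possibly empty, if and only if $\rank_k(I/\fq I)=\grade I$.

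The completion of a local ring $R$ has a \emph{minimal Cohen presentation} $\wh R\cong Q/I$, with $Q$ complete and regular and $I\subseteq\fq^2$. One has $\grade I=\codim R$, and $R$ is \emph{c.i.}\ if and only if $I$ is generated by a regular sequence.

We use a theorem of Auslander and Buchsbaum: a nonzero ideal of finite projective dimension in a local ring contains a non-zerodivisor; see \cite[1.4.7]{BH}.
\end{chunk}

\begin{chunk}
\label{ch:inflation}
By \cite[10.3.1]{Gr} there is a flat local homomorphism $Q\to(Q',\fq',k')$ such that $\fq'=\fq Q'$ and $k'$ is an algebraic closure of $k$. For $I':=IQ'$ one has
\begin{gather*}
\grade I'=\grade I\,,\qquad \rank_{k'}(I'/\fq'I')=\rank_k(I/\fq I)\,,\\
\pd_{Q'}(Q'/I')=\pd_Q(Q/I)\,.
\end{gather*}
In particular, $I'$ is generated by a regular sequence if and only if $I$ is.
\end{chunk}

\begin{chunk}
\label{ch:thick}
Let $(R,\fm,k)$ be a local ring and $\sD(R)$ the derived category of $R$-modules. We write $\thick_R(M)$ for the smallest full subcategory of $\sD(R)$ that contains $M$ and is closed under isomorphisms, shifts, mapping cones, and direct summands. A complex is \emph{perfect} if it is isomorphic in $\sD(R)$ to a bounded complex of finite free modules. The \emph{support} of a complex is that of its homology.

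A finite module $M$ is \emph{proxy small} if $\thick_R(M)$ contains a perfect complex with the same support as $M$. It is \emph{virtually small} if $M=0$ or $\thick_R(M)$ contains a nonzero perfect complex. These agree with the definitions in \cite[Section 4]{DGI}. Let $K^R$ denote the Koszul complex on a minimal generating set of $\fm$.
\begin{enumerate}[\rm(1)]
\item An exact functor $\Phi\colon\sD(R)\to\sD(R')$ maps $\thick_R(M)$ into $\thick_{R'}(\Phi M)$. This applies to restriction of scalars and to derived base change.
\item A complex with bounded homology lies in $\thick_R(M)$ if each of its homology modules does. In particular, $K^R$ lies in $\thick_R(k)$.
\item If $P$ is a nonzero perfect complex, then $K^R$ lies in $\thick_R(P)$. This is a special case of the theorem of Hopkins \cite{Ho} and Neeman \cite[1.2]{Ne}.
\item Proxy small modules are virtually small. The converse holds when $M$ has finite length, as every object of $\thick_R(M)$ is then supported in $\{\fm\}$. By (2), a module of finite length with $k\in\thick_R(M)$ is proxy small.
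\item If $R\to R'$ is flat and local and $M$ is virtually small over $R$, then $R'\otimes_RM$ is virtually small over $R'$. This follows from (1) and faithful flatness.
\end{enumerate}
\end{chunk}

\begin{chunk}
\label{ch:qpd}
A finite module $M$ has \emph{finite quasi-projective dimension} if $M=0$, or if there is a nonzero perfect complex $P$ with $\operatorname{H}_i(P)\cong M^{a_i}$ for suitable integers $a_i\ge0$; see \cite[Section 3]{GJT}. Such a complex has the support of $M$ and lies in $\thick_R(M)$, by \ref{ch:thick}(2). Thus $M$ is proxy small.
\end{chunk}

The criterion is an ascent property from \cite[Section 9]{DGI}. For modules its proof is short.

\begin{Lemma}
\label{lem:ascent}
Let $R=Q/I$, where $Q$ is local and $I$ is generated by a regular sequence. A finite $R$-module $M$ that is proxy small over $Q$ is proxy small over $R$.
\end{Lemma}

\begin{proof}
The Koszul resolution of $R$ shows that each $\Tor^Q_i(R,M)$ is a finite direct sum of copies of $M$. Hence $R\lotimes_QM$ lies in $\thick_R(M)$, by \ref{ch:thick}(2). Let $P\in\thick_Q(M)$ be a perfect complex with the support of $M$. The complex $R\lotimes_QP$ is perfect over $R$, has the support of $M$, and lies in $\thick_R(R\lotimes_QM)$ by \ref{ch:thick}(1).
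\end{proof}

Next comes the obstruction. When $Q$ is regular it is an instance of the one used in \cite{Po,BGP1}. For general $Q$ we exploit the nilpotence of a cohomology operator, as is done in \cite{BILP}.

\begin{Proposition}
\label{prop:obstruction}
Let $(Q,\fq,k)$ be a local ring, $R=Q/I$ a quotient with $\pd_QR$ finite, and $f\in I$ a non-zerodivisor of $Q$. Let $S$ be a nonzero finite $R$-module that is isomorphic to $Y/fY$ for some $Q$-module $Y$, not necessarily finite, on which $f$ acts injectively.

If $S$ is virtually small over $R$, then $\pd_{Q/(f)}R$ is finite.
\end{Proposition}

\begin{proof}
Put $H:=Q/(f)$. The complex of $H$-modules $\RHom_Q(H,k)$ has cohomology $k$ in degrees $0$ and $1$, and none elsewhere. Truncation gives an exact triangle
\[
k\longrightarrow\RHom_Q(H,k)\longrightarrow k[-1]\xrightarrow{\ \chi\ }k[1]
\]
in $\sD(H)$. Let $C$ be a complex of $H$-modules. Mapping $C$ into the triangle and using adjunction, we get for each integer $i$ an exact sequence
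\begin{equation}
\label{eq:les}
\Ext^{i+1}_Q(C,k)\to\Ext^{i}_H(C,k)\xrightarrow{\ \chi\ }\Ext^{i+2}_H(C,k)\xrightarrow{\ \rho\ }\Ext^{i+2}_Q(C,k)\,.
\end{equation}
Here $\rho$ is restriction of scalars and $\chi$ acts by composition, so naturally in $C$.

Let $\mathcal N$ be the class of complexes $C$ for which some power of $\chi$ annihilates all of $\Ext^*_H(C,k)$. It is closed under shifts and direct summands. The long exact sequence of $\Ext_H(-,k)$ shows that it is closed under mapping cones.

The module $S$ belongs to $\mathcal N$. Indeed, we have $S\simeq H\lotimes_QY$, because $f$ acts injectively on $Y$. The composition
\[
\Ext^*_H(S,k)\xrightarrow{\ \rho\ }\Ext^*_Q(S,k)\longrightarrow\Ext^*_Q(Y,k)\,,
\]
where the second map is induced by $Y\to S$, is the adjunction isomorphism. Thus $\rho$ is injective, and \eqref{eq:les} gives $\chi\Ext^*_H(S,k)=0$.

Now assume that $S$ is virtually small over $R$. By \ref{ch:thick}(3) the complex $K^R$ lies in $\thick_R(S)$. By \ref{ch:thick}(1) it lies in $\thick_H(S)$, and hence in $\mathcal N$. On the other hand, $\Ext^i_Q(K^R,k)=0$ for $i\gg0$, because $\pd_QR$ is finite. By \eqref{eq:les}, the action of $\chi$ on $\Ext^i_H(K^R,k)$ is injective for $i\gg0$. As it is also nilpotent, we get
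\[
\Ext^i_H(K^R,k)=0\quad\text{for}\quad i\gg0\,.
\]

Write $K^R=K\otimes_HR$, where $K$ is a Koszul complex on elements of the maximal ideal of $H$. The differential of $\Hom_H(K,k)$ is zero, so
\[
\RHom_H(K^R,k)\simeq\RHom_H(R,\Hom_H(K,k))
\]
has $\RHom_H(R,k)$ as a direct summand. Therefore $\Ext^i_H(R,k)=0$ for $i\gg0$.
\end{proof}

\section{Arcs and fiber cones}

In this section $(Q,\fq,k)$ is a local ring, $I$ is a proper ideal, and $R=Q/I$. We describe a supply of modules to which Proposition \ref{prop:obstruction} applies.

\begin{chunk}
\label{ch:fiber}
The \emph{fiber cone} of $I$ is the standard graded $k$-algebra
\[
F:=\bigoplus_{m\ge0}I^m/\fq I^m\,;\quad\text{we put}\quad X:=\Proj F\,.
\]
For $h\in I^m$ we write $\ov h$ for its class in $F_m$. The dimension of $F$ is the analytic spread of $I$, so it satisfies the following inequalities; see \cite[8.3.9]{HS}:
\begin{equation}
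\label{eq:spread}
\dim F\ge\height I\ge\grade I\,.
\end{equation}
In the notation of \ref{ch:inflation}, the fiber cone of $I'$ is $k'\otimes_kF$.
\end{chunk}

\begin{chunk}
\label{ch:arc}
An \emph{arc} for $I$ is a local homomorphism $\alpha\colon Q\to(V,tV,l)$, where $V$ is a discrete valuation ring, $l$ is finite over $k$, and $IV\ne0$. The ring
\[
S_\alpha:=V/IV
\]
is a nonzero $R$-module of finite length.

Choose a generator $g$ of $IV$. There is a homomorphism of $k$-algebras
\begin{equation}
\label{eq:lambda}
\lambda_\alpha\colon F\to l\quad\text{with}\quad\lambda_\alpha(\ov h)=\alpha(h)/g^m+tV\quad\text{for}\quad h\in I^m\,.
\end{equation}
The kernel of the map $F\to l[x]$ that sends $\ov h\in F_m$ to $\lambda_\alpha(\ov h)x^m$ does not depend on $g$. It is a homogeneous prime ideal that does not contain $F_1$, and the quotient by it has dimension one. It is thus a closed point of $X$, which we call the \emph{center} of $\alpha$.

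For $f\in I$ the definition gives
\begin{equation}
\label{eq:generates}
\lambda_\alpha(\ov f)\ne0\iff fV=IV\,.
\end{equation}
When these conditions hold, $f$ acts injectively on $V$ and $S_\alpha=V/fV$.
\end{chunk}

The next result is a form of the classical link between valuations and blow-ups. We prove it because the finiteness of $l$ over $k$ matters here.

\begin{Proposition}
\label{prop:arcs}
Every closed point of $X$ is the center of an arc.
\end{Proposition}

\begin{proof}
Let $\fp$ be a closed point of $X$, and choose $g\in I$ with $\ov g\notin\fp$. Let $B:=Q[I/g]$ be the subring of $Q[1/g]$ generated over $Q$ by the fractions $h/g$ with $h\in I$. In $B$ the element $g$ is a non-zerodivisor and $IB=gB$.

The ring $B$ is the degree zero part of the Rees algebra $Q[Ix]$ with $gx$ inverted. Hence $h/g^m\mapsto\ov h/\ov g^{\,m}$ defines an isomorphism $B/\fq B\cong F[1/\ov g\,]_0$. Under it $\fp$ corresponds to a maximal ideal $\fn\supseteq\fq B$ of $B$, with $B/\fn$ finite over $k$, such that
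\begin{equation}
\label{eq:center}
h/g^m\in\fn\iff\ov h\in\fp\quad\text{for}\quad h\in I^m\,.
\end{equation}

Extend $g$ to a system of parameters $g,y_2,\dots,y_d$ of $B_\fn$. Choose a prime $\fr\supseteq(y_2,\dots,y_d)$ such that $C:=B_\fn/\fr$ has dimension one; it does not contain $g$. Let $V$ be the localization at a maximal ideal of the integral closure of $C$. By the Krull--Akizuki theorem \cite[11.7]{Ma}, $V$ is a discrete valuation ring whose residue field is finite over that of $C$.

The maps $Q\to B_\fn\to V$ are local and $IV=gV\ne0$, so their composition is an arc. By \eqref{eq:center} its center is $\fp$.
\end{proof}

The module $S_\alpha$ becomes proxy small as soon as the equations of $R$ of least order along the arc are dropped.

\begin{Lemma}
\label{lem:builds}
Let $Q\to(V,tV,l)$ be a local homomorphism to a discrete valuation ring, with $l$ finite over $k$. If $a\ge1$ and $J$ is an ideal of $Q$ with $JV\subseteq t^{a+1}V$, then $V/t^aV$ is proxy small over $Q/J$.

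In particular, $S_\alpha$ is proxy small over $Q$ for every arc $\alpha$.
\end{Lemma}

\begin{proof}
Put $S:=V/t^aV$ and form two complexes of $Q/J$-modules, in degrees $1$ and $0$:
\[
C':=\big(S\xrightarrow{\ t\ }V/t^{a+1}V\big)\quad\text{and}\quad C:=\big(S\xrightarrow{\ t\ }S\big)\,.
\]
The identity in degree $1$ and the projection in degree $0$ define a chain map $C'\to C$. The differential of $C'$ is injective with cokernel $l$, so the composition
\[
C'\to C\to\operatorname{H}_0(C)=l
\]
is a quasi-isomorphism. Thus $l$ is a direct summand of $C$ in $\sD(Q/J)$.

As $C$ is the cone of an endomorphism of $S$ and $k$ is a direct summand of $l$, we get $k\in\thick_{Q/J}(S)$. Now \ref{ch:thick}(4) applies. The last assertion is the case $J=0$.
\end{proof}

\section{Test modules}

We keep the notation of the preceding section. Our goal is the following theorem, from which Theorems \ref{thm:absolute-I} and \ref{thm:relative-I} are deduced at the end of the section.

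\begin{Theorem}
\label{thm:generic}
Let $(Q,\fq,k)$ be a local ring and $R=Q/I$ a nonzero quotient with $\pd_QR$ finite. Assume that $I$ is not generated by a regular sequence, and put $c:=\grade I$.

Every irreducible closed subset $Z$ of $X$ with $\dim Z\ge c-1$ has a non-empty open subset $U$ such that $S_\alpha$ is not virtually small over $R$ for any arc $\alpha$ with center in $U$.

Such a set $Z$ exists, and so does an arc with center in $U$.
\end{Theorem}

Theorem \ref{thm:generic-I} is obtained by taking for $Z$ a component of $X$ of maximal dimension and removing from $U$ the other components.

The proof is given in \ref{ch:proof}. In view of Proposition \ref{prop:obstruction}, it calls for an element $f\in I$ that generates $IV$ and has $\pd_{Q/(f)}R$ infinite. The next result shows that the second requirement leaves enough room for the first. It can be read as a lower bound on the cohomological support of $R$; see \cite{BGP2} for other bounds of that kind.

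\begin{Theorem}
\label{thm:hypersurface}
In addition to the hypotheses of Theorem \emph{\ref{thm:generic}}, assume that $k$ is algebraically closed. Let $L_1,\dots,L_s$ be subspaces of $I/\fq I$ of codimension at least $c$.

There is a non-zerodivisor $f\in I$ with
\[
\ov f\notin L_1\cup\dots\cup L_s\quad\text{and}\quad\pd_{Q/(f)}R=\infty\,.
\]
\end{Theorem}

We first record what is needed from the theory of cohomology operators.

\begin{chunk}
\label{ch:operators}
Let $(Q,\fq,k)$ be a local ring with $k$ algebraically closed, $f_1,\dots,f_c$ a regular sequence in $\fq$, and $A:=Q/(f_1,\dots,f_c)$. Let $N$ be a finite $A$-module with $\pd_QN$ finite.
\begin{enumerate}[\rm(1)]
\item $\Ext^*_A(N,k)$ is a finitely generated graded module over a polynomial ring $k[\chi_1,\dots,\chi_c]$ with variables of degree two; see Gulliksen \cite[3.1]{Gu}.
\item Let $(a_1,\dots,a_c)\in Q^c$ have a nonzero image in $k^c$. That image is a zero of the annihilator of $\Ext^*_A(N,k)$ if and only if $N$ has infinite projective dimension over $Q/(a_1f_1+\dots+a_cf_c)$; see Avramov \cite[Section 3]{Av} and Avramov and Buchweitz \cite[2.5]{AB}.
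\end{enumerate}

If $\pd_AN$ is infinite, then $\Ext^*_A(N,k)$ has infinite rank over $k$. By (1) and the Nullstellensatz, its annihilator then has a zero other than the origin. By (2), there are $a_1,\dots,a_c\in Q$, not all in $\fq$, with $\pd_{Q/(\sum a_if_i)}N=\infty$.
\end{chunk}

\begin{chunk}
\emph{Proof of Theorem \emph{\ref{thm:hypersurface}}}.
We first construct a regular sequence $f_1,\dots,f_c$ in $I$ whose classes are linearly independent modulo each $L_j$.

Suppose that $f_1,\dots,f_{i-1}$ have been chosen, with $1\le i\le c$. Let $\fp$ be an associated prime of $Q/(f_1,\dots,f_{i-1})$. Since $i-1<\grade I$, it does not contain $I$. By Nakayama's lemma, the image of $I\cap\fp$ in $I/\fq I$ is a proper subspace. The subspaces $L_j+k\ov f_1+\dots+k\ov f_{i-1}$ are proper as well, because $L_j$ has codimension at least $c$. As $k$ is infinite, some $f_i\in I$ has its class outside of all these finitely many subspaces. This completes the inductive step.

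Put $A:=Q/(f_1,\dots,f_c)$. The ideal $IA$ is not zero, because $I$ is not generated by a regular sequence. It consists of zerodivisors, because $c=\grade I$. By \ref{ch:ci}, the module $R=A/IA$ has infinite projective dimension over $A$.

Now \ref{ch:operators} yields $f=\sum a_if_i$, with some $a_i$ a unit, such that $\pd_{Q/(f)}R=\infty$. The class $\ov f$ lies in no $L_j$, by the choice of $f_1,\dots,f_c$. Finally, $f$ belongs to a minimal generating set of $(f_1,\dots,f_c)$. Every such set is a regular sequence, so $f$ is a non-zerodivisor.
\qed
\end{chunk}

\begin{chunk}
\label{ch:proof}
\emph{Proof of Theorem \emph{\ref{thm:generic}}}.
The ideal $I$ is nonzero, so $c\ge1$ by \ref{ch:ci}. By \eqref{eq:spread}, the scheme $X$ has a component of dimension at least $c-1$. A non-empty open subset of $Z$ contains a closed point of $X$, which is the center of an arc by Proposition \ref{prop:arcs}. Thus the last assertion of the theorem follows from the main one.

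Choose $Q\to Q'$ as in \ref{ch:inflation}, and put $I':=IQ'$, $R':=Q'/I'$, and $F':=k'\otimes_kF$. The element $f$ will be found in $Q'$, whereas the arcs have to be defined on $Q$.

Let $\fP$ be the homogeneous prime of $F$ that defines $Z$, so that $\dim F/\fP\ge c$. The extension $F\subseteq F'$ is integral. The primes of $F'$ that lie over $\fP$ are therefore minimal over $\fP F'$, and so there are finitely many; call them $\fP_1,\dots,\fP_s$. Each $F'/\fP_j$ is integral over $F/\fP$, and hence has dimension at least $c$. It is generated as a $k'$-algebra by the image of $F'_1$, so the subspace
\[
L_j:=\fP_j\cap F'_1
\]
has codimension at least $c$ in $F'_1=I'/\fq'I'$. Theorem \ref{thm:hypersurface} provides a non-zerodivisor $f\in I'$ such that
\begin{equation}
\label{eq:f}
\ov f\notin\fP_1\cup\dots\cup\fP_s\quad\text{and}\quad\pd_{Q'/(f)}R'=\infty\,.
\end{equation}

The homogeneous ideal $\mathfrak a:=F\cap\ov fF'$ is not contained in $\fP$. Otherwise, lying-over for the integral extension $F/\mathfrak a\subseteq F'/\ov fF'$ would give a prime over $\fP$ that contains $\ov f$, contrary to \eqref{eq:f}. Choose a form $w\in\mathfrak a\smallsetminus\fP$ and put
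\[
U:=\{\fp\in Z\mid w\notin\fp\}\,.
\]
This set is open in $Z$ and contains $\fP$.

Let $\alpha\colon Q\to(V,tV,l)$ be an arc with center in $U$, and $g$ a generator of $IV$. Extend $\lambda_\alpha$ to a homomorphism of $k'$-algebras $\lambda'\colon F'\to k'\otimes_kl$. The element $\lambda_\alpha(w)$ of the field $l$ is not zero, and $\ov f$ divides $w$ in $F'$. Hence $\lambda'(\ov f)$ is a unit.

Put $W:=Q'\otimes_QV$. This ring is flat over $V$, so $g$ acts injectively on it, and
\[
W/gW\cong R'\otimes_RS_\alpha\quad\text{and}\quad W/tW\cong k'\otimes_kl\,.
\]
Write $f=\sum b_ih_i$ with $b_i\in Q'$ and $h_i\in I$. The image of $f$ in $W$ equals $ug$, where
\[
u:=\sum b_i\otimes\big(\alpha(h_i)/g\big)\,.
\]
By \eqref{eq:lambda}, the class of $u$ in $W/tW$ is the unit $\lambda'(\ov f)$. Since $t$ is nilpotent in $W/gW$, the class of $u$ in $W/gW$ is also a unit. It follows that $f$ acts injectively on the $Q'$-module $Y:=W[1/u]$ and that
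\[
Y/fY\cong(W/gW)[1/u]\cong R'\otimes_RS_\alpha\,.
\]

If $S_\alpha$ were virtually small over $R$, then $R'\otimes_RS_\alpha$ would be virtually small over $R'$, by \ref{ch:thick}(5). Proposition \ref{prop:obstruction} would then make $\pd_{Q'/(f)}R'$ finite, contradicting \eqref{eq:f}.
\qed
\end{chunk}

\begin{Theorem}
\label{thm:relative}
Let $Q$ be a local ring and $R=Q/I$ a nonzero quotient with $\pd_QR$ finite. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $I$ is generated by a regular sequence.
\item Every finite $R$-module that is proxy small over $Q$ is proxy small over $R$.
\item Every $R$-module of finite length that is proxy small over $Q$ is proxy small over $R$.
\item $S_\alpha$ is virtually small over $R$ for every arc $\alpha$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma \ref{lem:ascent} gives (i)$\implies$(ii), and (iii) is a special case of (ii). Lemma \ref{lem:builds} gives (iii)$\implies$(iv), and Theorem \ref{thm:generic} gives (iv)$\implies$(i).
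\end{proof}

\begin{Theorem}
\label{thm:absolute}
For a local ring $R$ the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $R$ is c.i.
\item Every finite $R$-module has finite quasi-projective dimension.
\item Every finite $R$-module is proxy small.
\item Every $R$-module of finite length is virtually small.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\implies$(ii). Over a c.i.\ ring every finite module has finite complete intersection dimension \cite{AGP}. Dey, Ferraro, and Gheibi \cite{DFG} prove that every finite module of finite complete intersection dimension has finite quasi-projective dimension.

(ii)$\implies$(iii)$\implies$(iv). See \ref{ch:qpd} and \ref{ch:thick}(4). The implication (i)$\implies$(iii) is also known independently of \cite{DFG}; see \cite{DGI,Po,Le}.

(iv)$\implies$(i). Let $\wh R\cong Q/I$ be a minimal Cohen presentation and $\alpha$ an arc for $I$. The $\wh R$-module $S_\alpha$ has finite length, so it has finite length over $R$ and satisfies $\wh R\otimes_RS_\alpha\cong S_\alpha$. By (iv) and \ref{ch:thick}(5), it is virtually small over $\wh R$. As $Q$ is regular, $\pd_Q\wh R$ is finite, and Theorem \ref{thm:relative} shows that $I$ is generated by a regular sequence.
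\end{proof}

\section{The number of arcs}

In this section $k$ is algebraically closed. The open set in Theorem \ref{thm:generic} depends on homological information about $R$. Here we give a test that can be set up without it.

\begin{chunk}
\label{ch:independent}
The residue field of every arc is now $k$. Thus $\lambda_\alpha$ restricts to a nonzero linear form on $F_1=I/\fq I$, which is determined by $\alpha$ up to a scalar. It gives homogeneous coordinates for the center of $\alpha$ in the projective space $\Proj(\operatorname{Sym}_kF_1)\supseteq X$. We call arcs \emph{independent} if their linear forms are linearly independent.

With $c:=\grade I$, there always exist $c$ independent arcs. Indeed, $\dim X\ge c-1$ by \eqref{eq:spread}, so the closed points of $X$ lie in no linear subspace of smaller dimension. Each of them is a center, by Proposition \ref{prop:arcs}.
\end{chunk}

\begin{Theorem}
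\label{thm:finite}
Let $(Q,\fq,k)$ be a local ring with $k$ algebraically closed, and $R=Q/I$ a nonzero quotient with $\pd_QR$ finite. Put $c:=\grade I$ and let $\alpha_1,\dots,\alpha_c$ be independent arcs.

The ideal $I$ is generated by a regular sequence if and only if each of the modules $S_{\alpha_1},\dots,S_{\alpha_c}$ is virtually small over $R$.
\end{Theorem}

\begin{proof}
The ``only if'' part is contained in Theorem \ref{thm:relative}.

Assume that $I$ is not generated by a regular sequence. The common kernel $L\subseteq I/\fq I$ of the linear forms of $\alpha_1,\dots,\alpha_c$ has codimension $c$. Theorem \ref{thm:hypersurface} gives a non-zerodivisor $f\in I$ with $\ov f\notin L$ and $\pd_{Q/(f)}R=\infty$. Choose $j$ with $\lambda_{\alpha_j}(\ov f)\ne0$, and let $V$ be the target of $\alpha_j$. By \eqref{eq:generates}, the element $f$ acts injectively on $V$ and $S_{\alpha_j}=V/fV$. Proposition \ref{prop:obstruction} shows that $S_{\alpha_j}$ is not virtually small.
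\end{proof}

\begin{Theorem}
\label{thm:optimal}
For every $c\ge1$ there exist a regular local ring $Q$, an ideal $I$ of grade $c$ that is not generated by a regular sequence, and $c-1$ independent arcs whose modules are proxy small over $Q/I$.
\end{Theorem}

\begin{proof}
Put $Q:=k[[x,y,z_1,\dots,z_{c-1}]]$ and
\[
J:=(x^2,xy)\quad\text{and}\quad I:=J+(z_1^2,\dots,z_{c-1}^2)\,.
\]
The ideal $I$ has grade $c$ and needs $c+1$ generators.

For $1\le j\le c-1$, let $\alpha_j\colon Q\to k[[t]]$ send $z_j$ to $t$ and the other variables to $0$. Its linear form is nonzero on the class of $z_j^2$ and vanishes on the other listed generators of $I$, so these arcs are independent.

As $\alpha_j(J)=0$, Lemma \ref{lem:builds} shows that $S_{\alpha_j}$ is proxy small over $Q/J$. The sequence $z_1^2,\dots,z_{c-1}^2$ is regular on $Q/J$, so $S_{\alpha_j}$ is proxy small over $Q/I$ by Lemma \ref{lem:ascent}.
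\end{proof}

\section{Artinian hypersurface quotients}

An \emph{artinian hypersurface quotient} of a local ring is a nonzero artinian quotient ring whose maximal ideal is principal. The ring $S_\alpha$ is always an artinian hypersurface, but the map $R\to S_\alpha$ need not be surjective. We now examine when surjectivity can be arranged.

We call $R$ \emph{homogeneous} if it is the localization of a standard graded $k$-algebra at its irrelevant maximal ideal.

\begin{Theorem}
\label{thm:cyclic}
Let $(R,\fm,k)$ be a local ring that is not c.i., with $k$ algebraically closed.
\begin{enumerate}[\rm(1)]
\item If $R$ is homogeneous, then some artinian hypersurface quotient of $R$, defined by linear forms, is not virtually small over $R$.
\item In all cases, some artinian hypersurface quotient of $R[[T]]$ is not virtually small over $R[[T]]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $c:=\codim R$.

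(1) Write $R=Q/JQ$, where $Q$ is the localization of $k[x_1,\dots,x_e]$ at the origin and $J\subseteq(x_1,\dots,x_e)^2$ is a homogeneous ideal of height $c$. We choose forms $f_1,\dots,f_c\in J$ and arcs $\alpha_1,\dots,\alpha_c$ by induction.

Suppose that $f_1,\dots,f_{j-1}$ have been chosen, with $1\le j\le c$. They generate an ideal of height less than $c$, so its radical does not contain $J$. By the Nullstellensatz there is a point $p\in k^e$ at which $f_1,\dots,f_{j-1}$ vanish and $J$ does not; clearly, $p\ne0$. Let $f_j$ be a form of least degree in $J$ with $f_j(p)\ne0$, and define
\[
\alpha_j\colon Q\to V:=k[t]_{(t)}\quad\text{by}\quad x_i\mapsto p_it\,.
\]
This map sends a form $h$ of degree $d$ to $h(p)t^d$. It therefore annihilates $f_1,\dots,f_{j-1}$ and satisfies $JV=f_jV\ne0$.

The matrix $\big(\lambda_{\alpha_j}(\ov f_i)\big)$ is triangular with nonzero diagonal entries, so the arcs are independent. By Theorem \ref{thm:finite}, some $S_{\alpha_j}$ is not virtually small. The map $\alpha_j$ is surjective and its kernel is generated by linear forms, so $S_{\alpha_j}$ has the desired form.

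(2) Let $\wh R\cong Q/I$ be a minimal Cohen presentation. Choose independent arcs $\alpha_j\colon Q\to V_j$ for $1\le j\le c$; see \ref{ch:independent}. Completing $V_j$ changes neither $S_{\alpha_j}$ nor $\lambda_{\alpha_j}$, so we may assume that $V_j$ is complete. Extend $\alpha_j$ to $\beta_j\colon Q[[T]]\to V_j$ by sending $T$ to a uniformizer. As $V_j$ has residue field $k$, the map $\beta_j$ is surjective.

The ideals $I$ and $IQ[[T]]$ have the same grade and the same fiber cone, and $\lambda_{\beta_j}=\lambda_{\alpha_j}$. By Theorem \ref{thm:finite}, some $S_{\beta_j}$ is not virtually small over $\wh R[[T]]$. That ring is the completion of $R[[T]]$. Hence $S_{\beta_j}$ is an artinian hypersurface quotient of $R[[T]]$, and it is not virtually small over $R[[T]]$, by \ref{ch:thick}(5).
\end{proof}

The additional variable in (2) cannot be omitted. The example below has one equation of low order, and no smooth arc lies on the hypersurface it defines.

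\begin{Theorem}
\label{thm:example}
Let $k$ be any field, and put
\[
Q:=k[[x,y,z]]\,,\quad g:=x^2+y^3+z^5\,,\quad\text{and}\quad R:=Q/\big((g)+(x,y)^6\big)\,.
\]
The artinian ring $R$ is not c.i., but each of its artinian hypersurface quotients is proxy small over $R$.
\end{Theorem}

\begin{proof}
Put $J:=(x,y)^6$ and $R_0:=Q/J$. The only associated prime of $R_0$ is $(x,y)$, so $g$ is a non-zerodivisor on $R_0$, and $R=R_0/gR_0$ is artinian. The ideal $J$ has height $2$ and needs $7$ generators. Thus $R_0$ is not c.i., and hence neither is $R$.

Let $S$ be an artinian hypersurface quotient of $R$. The kernel of $Q\to S$ contains two members of a regular system of parameters of $Q$. Factoring them out gives a discrete valuation ring $(V,tV,k)$ with $S=V/t^aV$ for some $a\ge1$. Let $v$ be its valuation. One of $v(x)$, $v(y)$, $v(z)$ equals $1$, which leaves three cases:
\begin{itemize}
\item If $v(x)=1$, then $v(g)=2$.
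\item If $v(x)\ge2$ and $v(y)=1$, then $v(g)=3$.
\item If $v(x)\ge2$, $v(y)\ge2$, and $v(z)=1$, then $v(g)=\min\{2v(x),5\}$.
\end{itemize}
Since $gS=0$, we get $a\le v(g)\le5$, and therefore $JV\subseteq t^6V\subseteq t^{a+1}V$.

By Lemma \ref{lem:builds}, the module $S$ is proxy small over $R_0$. By Lemma \ref{lem:ascent}, it is proxy small over $R$.
\end{proof}

\begin{remark}
For the ring in Theorem \ref{thm:example}, an explicit test module comes from the singular arc $\alpha\colon Q\to k[[t]]$ with $(x,y,z)\mapsto(0,-t^5,t^3)$. It annihilates $g$, so
\[
S_\alpha=k[[t]]/(t^{30})=k[[t]]/y^6k[[t]]\,.
\]

Put $H:=Q/(y^6)$. The localization of $H$ at $(x,y)$ has dimension one, and $J$ does not become principal in it; hence $\pd_HR_0=\infty$. As $g$ annihilates $\Tor^H(R_0,k)$, the exact sequence $0\to R_0\xrightarrow{g}R_0\to R\to0$ embeds $\Tor^H(R_0,k)$ into $\Tor^H(R,k)$. Thus $\pd_HR=\infty$, and Proposition \ref{prop:obstruction} shows that $S_\alpha$ is not virtually small over $R$.
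\end{remark}

\end{document}
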